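# The structure of groups with automorphisms acting expansively on the Chabauty space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient algebraic condition for an automorphism of a locally compact group $G$, or more generally a $\mathbb Z^d$-action by automorphisms, to be expansive on the space of closed subgroups of $G$. Such a group has an open central subgroup $\mathbb Q_{p_1}\times\dots\times\mathbb Q_{p_n}$, with distinct primes. The quotient has finite exponent, and has no infinite $p$-subgroup and no infinite locally finite subgroup. Among locally graded groups, the only examples are the groups $F\times\mathbb Q_{p_1}\times\dots\times\mathbb Q_{p_n}$ with $F$ finite. One ingredient is the theorem that a group on which an abelian group of automorphisms has finitely many orbits is virtually abelian.

## 1. Introduction

Locally compact groups are assumed Hausdorff and second countable. The set $\operatorname{Sub}(G)$ of closed subgroups of such a group is compact and metrizable in the Chabauty topology. Fix a compatible metric. A group $A$ acting on $G$ by automorphisms is **Sub-expansive** if there is $\delta>0$ such that any two distinct closed subgroups are moved to distance more than $\delta$ by some element of $A$. The contraction group of an automorphism $\alpha$ is
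$$\operatorname{con}(\alpha)=\{g\in G:\alpha^n g\to1\text{ as }n\to\infty\}.$$

### Previous results

Prajapati and Shah [PS] studied the case $A=\langle T\rangle$. They proved the following.

- $G$ is totally disconnected, and it is finite if it is compact.
- The groups $\operatorname{con}(T^{\pm1})$ are closed, and their product is an open set.
- Each of these two groups is a finite product of groups $\mathbb Q_p$ for distinct primes. Conversely, every expansive automorphism of such a product is Sub-expansive.

They asked for the structure of the set $\operatorname{con}(T)\operatorname{con}(T^{-1})$, and for the structure of the discrete groups that admit a Sub-expansive automorphism.

Palit, Prajapati and Shah [PPS] then excluded infinite polycyclic groups, infinite lattices in connected Lie groups, and infinite discrete groups in which each element has finitely many roots. Lekharu and Shah [LS] proved a non-expansivity theorem for the space of one-parameter subgroups of a connected Lie group. To my knowledge there has been no global structure theorem, and no restriction on a general discrete group.

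### New results

Call an element **primary** if its order is a prime power. The identity counts as a $p$-element for every $p$.

**Theorem 1.** *Let $A$ be a finitely generated abelian group of automorphisms of a locally compact group $G$. Then $A$ is Sub-expansive if and only if $G$ has an open, central, $A$-invariant subgroup $V$ such that:*

1. *$V\cong\mathbb Q_{p_1}\times\dots\times\mathbb Q_{p_n}$ for distinct primes $p_i$, with $n\ge0$;*
2. *$D=G/V$ is periodic, and $A$ has finitely many orbits on the primary elements of $D$;*
3. *for each $i$, every $p_i$-element of $D$ is fixed by some element of $A$ that contracts $\mathbb Q_{p_i}$.*

For $A=\langle T\rangle$, and given (2), condition (3) says that $T$ acts on each $\mathbb Q_{p_i}$ by a scalar of absolute value $\ne1$ and that $D$ has finitely many $p_i$-elements. Hence $\operatorname{con}(T)\operatorname{con}(T^{-1})=V$. This answers the first question of [PS]. The case $n=0$ characterizes the discrete groups in their second question, and the next theorem restricts those groups severely.

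A group is **locally graded** if every nontrivial finitely generated subgroup has a proper subgroup of finite index. All linear, residually finite, locally soluble and elementary amenable groups are locally graded.

**Theorem 2.** *Let $D$ be a periodic group. Suppose that a finitely generated abelian group $A$ of automorphisms has finitely many orbits on the primary elements of $D$.*

- *(a) $D$ has finite exponent. All its $p$-subgroups and all its locally finite subgroups are finite.*
- *(b) $D$ is finite if it is locally graded, or if every nontrivial element has finite centralizer.*
- *(c) If $A$ is cyclic, then $D$ is finite as soon as one primary element has finite centralizer.*

Thus Tarski monsters and noncyclic free Burnside groups of large odd exponent are also excluded.

**Corollary 3.** *Let $G$ be a locally compact group that is locally graded as an abstract group. A finitely generated abelian group $A$ of automorphisms is Sub-expansive if and only if*
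$$G\cong F\times\mathbb Q_{p_1}\times\dots\times\mathbb Q_{p_n},$$
*with $F$ finite and the primes distinct, and each $\mathbb Q_{p_i}$ is contracted by some element of $A$.*

The proofs use two further results.

**Theorem 4.** *Let $A$ be an abelian group of automorphisms of an arbitrary group $G$.*

- *(a) Every subgroup of $G$ that meets only finitely many $A$-orbits is virtually abelian.*
- *(b) If $A$ is finitely generated and has finitely many orbits on the $p$-elements of $G$, then every $p$-subgroup of $G$ is finite.*

Neumann and Rowley [NR] studied free actions of abelian groups with finitely many orbits. Jabara [Ja] proved that $G$ is finite if a finitely generated abelian $A$ has finitely many orbits on all of $G$. See [Ji] for related results on linear groups. Part (a) assumes neither freeness, finite generation nor linearity. In both parts the subgroups need not be $A$-invariant, which is essential for Theorem 2.

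**Theorem 5.** *A connected locally compact group admits a Sub-expansive group of automorphisms, of any kind, if and only if it is the Pontryagin dual of a discrete $\mathbb Q$-vector space.*

Neither hypothesis on $A$ can be dropped in Theorem 1. Any group acting transitively on the nontrivial elements of a discrete group is Sub-expansive. Examples are $\mathbb Q^\times$ acting on $\mathbb Q$, and the inner automorphisms of Osin's infinite finitely generated groups with two conjugacy classes [Os].

**What is not proved.** I do not know whether the group $D$ in Theorem 2 can be infinite. This is the only obstacle to removing "locally graded" from Corollary 3. The statements above do not depend on the answer.

## 2. Preliminaries

Let $K\subseteq G$ be compact and let $W$ be a symmetric neighbourhood of $1$. Call closed subgroups $H,L$ **$(K,W)$-close** if
$$H\cap K\subseteq LW\quad\text{and}\quad L\cap K\subseteq HW.$$
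These relations form a base of the uniform structure of $\operatorname{Sub}(G)$ [Bo]. So $A$ is Sub-expansive exactly when there is a **separating pair** $(K,W)$: a pair such that, whenever $H\ne L$, the groups $\alpha H$ and $\alpha L$ fail to be $(K,W)$-close for some $\alpha\in A$. We may always shrink $W$.

Let $A$ be Sub-expansive, with separating pair $(K,W)$. "Invariant" will mean $A$-invariant.

**(E1)** $A$ is Sub-expansive on closed invariant subgroups, and on quotients by closed normal invariant subgroups. Indeed, their Chabauty spaces embed equivariantly in $\operatorname{Sub}(G)$; compare [PS, §2].

**(E2)** There are only finitely many closed invariant subgroups, since they form a uniformly separated subset of a compact space.

**(E3)** If $L\subsetneq H$ are closed subgroups, then $\alpha h\in K$ for some $h\in H\setminus L$ and $\alpha\in A$.

**(E4)** Let $\sigma:G\to G$ be a map commuting with $A$. Suppose that $g^{-1}\sigma(g)\in W$ whenever $g\in K$ or $\sigma(g)\in K$. If $H$ and $\sigma(H)$ are both closed subgroups, then they are equal. Indeed, $\alpha H$ and $\alpha\sigma H=\sigma\alpha H$ are $(K,W)$-close for every $\alpha$.

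**(E5)** For abelian $G$, an action is Sub-expansive if and only if the dual action on $\widehat G$ is. This holds because $H\mapsto H^\perp$ is a homeomorphism of Chabauty spaces [Co].

**Lemma 2.1.** *No abelian group $A$ is Sub-expansive on $\mathbb Q_p^m$ with $m\ge2$.*

*Proof.* The group $A$ acts linearly, and some nonscalar matrix $\theta$ commutes with it. (Take a nonscalar element of $A$ if there is one, and any nonscalar matrix otherwise.) For large $n$, the map $\sigma=1+p^n\theta$ is an isometry satisfying the hypothesis of (E4). But it is nonscalar, so it moves a line. ∎

## 3. Orbits of commuting automorphisms

The first lemma is a computation of Eckmann–Hilton type.

**Lemma 3.1.** *Let $O$ be an orbit of an abelian group $A$ of automorphisms, and let $x\in O$. Then any two elements of $O\cap x^{-1}O$ commute.*

*Proof.* Write the two elements as $\alpha x$ and $\beta x$. There are $\gamma,\delta\in A$ with $\gamma x=x\cdot\alpha x$ and $\delta x=x\cdot\beta x$. Then
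$$\gamma\delta x=\gamma x\cdot\beta\gamma x=x\cdot\alpha x\cdot\beta x\cdot\alpha\beta x,$$
$$\delta\gamma x=\delta x\cdot\alpha\delta x=x\cdot\beta x\cdot\alpha x\cdot\alpha\beta x.$$
The left sides are equal, so $\alpha x$ and $\beta x$ commute. ∎

The second lemma is the device behind Baumslag's finitely presented metabelian group [Ba].

**Lemma 3.2.** *Let $\alpha,\beta$ be commuting automorphisms of $G$, and let $Z\subseteq G$. Suppose that the elements of $Z\cup\alpha Z$ commute pairwise, and that $\beta z=z\cdot\alpha z$ for all $z\in Z$. Then the elements of $\bigcup_{i\in\mathbb Z}\alpha^iZ$ commute pairwise.*

*Proof.* Put $z_i=\alpha^iz$. Suppose that $z_i$ commutes with $w_j$ whenever $z,w\in Z$ and $|i-j|\le n$. This is true for $n=1$. Applying $\beta$ to the commuting pair $z_0,w_n$ shows that $z_0z_1$ commutes with $w_nw_{n+1}$. Each of $z_1$ and $w_n$ commutes with all four factors. Hence $z_0$ commutes with $w_{n+1}$, which gives the statement for $n+1$. ∎

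### Proof of Theorem 4(a)

Let $H$ meet finitely many orbits. Take a minimal idempotent ultrafilter $\mathfrak u$ on $H$. It has the following property [HS, §4.1 and Theorem 4.39]. For each $E\in\mathfrak u$, the set
$$E^*=\{h\in H:h^{-1}E\in\mathfrak u\}$$
belongs to $\mathfrak u$, and finitely many left translates of $E^*$ cover $H$.

There is an orbit $O$ with $E=H\cap O\in\mathfrak u$. Choose $x\in E\cap E^*$. Then $E\cap x^{-1}E\in\mathfrak u$. By Lemma 3.1 this set generates an abelian subgroup $Y$, and $Y\in\mathfrak u$. Distinct left cosets of $Y$ are disjoint, so $Y^*=Y$. Therefore $Y$ has finite index in $H$. ∎

### Proof of Theorem 4(b)

Suppose there is an infinite $p$-subgroup. By (a) there is an infinite abelian one. Choose $B\le A$ of largest torsion-free rank among the subgroups that preserve some infinite abelian $p$-subgroup $Y$. Put
$$\widehat B=\{\alpha\in A:\alpha^m\in B\text{ for some }m\ge1\}.$$
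Then $[\widehat B:B]$ is finite.

By Ramsey's theorem there are distinct $g_1,g_2,\ldots\in Y$ such that all the elements $x_{ij}=g_i^{-1}g_j$, for $i<j$, lie in one $A$-orbit $O$. Let $A_O$ be the common stabilizer of the points of $O$. The group $BA_O$ preserves the infinite abelian $p$-group $\langle Y\cap O\rangle$. By maximality, $A_O\le\widehat B$.

We claim that the $x_{ij}$ do not all lie in one $\widehat B$-orbit. Otherwise they lie in finitely many $B$-orbits, and so generate a finitely generated $\mathbb Z[B]$-submodule $M$ of $Y$. The finitely generated metabelian group $M\rtimes B$ is residually finite [Ha]. Hence some submodule $M_0$ of finite index avoids representatives of these orbits, and therefore avoids every $x_{ij}$. But $x_{1i}M_0=x_{1j}M_0$ for some $1<i<j$. This gives $x_{ij}\in M_0$, a contradiction.

It follows that, for some $i<j<k$, the elements $y=x_{ij}$ and $x_{jk}$ lie in different $\widehat B$-orbits. (Otherwise any two of the $x_{ij}$ would lie in the $\widehat B$-orbit of $x_{k,k+1}$ for large $k$.) Write $x_{jk}=\alpha y$ and $x_{ik}=\beta y$. Then
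$$\alpha\notin\widehat B,\qquad \beta y=y\cdot\alpha y.$$

Let $Z$ be the $B$-orbit of $y$. We have $Z\cup\alpha Z\subseteq Y$, and $\beta z=z\cdot\alpha z$ for all $z\in Z$. By Lemma 3.2, the set $\bigcup_i\alpha^iZ$ generates an abelian $p$-group, which is preserved by $\langle B,\alpha\rangle$. This group is infinite, because no positive power of $\alpha$ lies in $A_O$. But $\langle B,\alpha\rangle$ has larger rank than $B$, a contradiction. ∎

## 4. Discrete groups

**Proposition 4.1.** *A finitely generated abelian group $A$ is Sub-expansive on a countable discrete group $D$ if and only if $D$ is periodic and $A$ has finitely many orbits on its primary elements.*

*Proof.* Let $(K,\{1\})$ be a separating pair, so that $K$ is finite.

Suppose $g$ has infinite order. The automorphisms $\alpha\in A$ with $\alpha\langle g\rangle\cap\langle g\rangle\ne1$ form a subgroup $A_g$. Setting $\rho(\alpha)=b/a$ when $\alpha(g^a)=g^b\neq 1$ defines a homomorphism $\rho:A_g\to\mathbb Q^\times$. Its image is finitely generated, so it involves only finitely many primes.

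For each prime $q$, apply (E3) to $1<\langle g^q\rangle$. This gives a nonzero multiple $m_q$ of $q$ such that the orbit of $g^{m_q}$ meets $K$. One orbit occurs for infinitely many primes, say the orbit of $g^m$. Then $m_q/m\in\rho(A_g)$ for infinitely many $q$. This number has positive $q$-adic valuation whenever $q\nmid m$, a contradiction. Thus $D$ is periodic.

If $x\ne1$ is a $p$-element, apply (E3) to $\langle x^p\rangle<\langle x\rangle$. Some generator of $\langle x\rangle$ has an image in $K$. So the orbit of $x$ meets the finite set $\bigcup_{k\in K}\langle k\rangle$.

Conversely, a periodic group is generated by its primary elements. So if $K$ is a finite set of representatives for their orbits, then $(K,\{1\})$ is a separating pair. ∎

The necessity argument uses only cyclic subgroups. Thus Theorem 2 also applies under the weaker hypothesis considered in [PPS], namely expansivity on the set of cyclic subgroups.

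### Proof of Theorem 2

**(a)** Primary elements have only finitely many orders, so $D$ has finite exponent. Its $p$-subgroups are finite by Theorem 4(b).

Let $H\le D$ be locally finite. For each prime $p$ dividing the exponent, choose a maximal $p$-subgroup $H_p$ of $H$. In any finite subgroup of $H$ containing all the $H_p$, they are Sylow subgroups. Every such subgroup therefore has order $\prod_p|H_p|$. Hence $H$ is finite.

**(b)** Suppose $D$ is locally graded, and let $H\le D$ be finitely generated. By the solution of the restricted Burnside problem [Ze], the finite quotients of $H$ have bounded order. So $H$ has a smallest subgroup of finite index. That subgroup is finitely generated and has no proper subgroup of finite index, so it is trivial. Thus $D$ is locally finite, and it is finite by (a).

Suppose instead that nontrivial elements have finite centralizers. Each $g\ne1$ centralizes a nontrivial primary element, namely a power of $g$. So the orbit of $g$ meets one of finitely many finite centralizers. Thus $A$ has finitely many orbits on $D$. By Theorem 4(a), $D$ is virtually abelian, hence locally finite, hence finite.

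**(c)** Suppose that $D$ is infinite and that $x$ is primary with $C_D(x)$ finite. Let $\Gamma=D\rtimes A$. The group $C_\Gamma(x)$ is finite-by-cyclic, so it has a cyclic subgroup $B=\langle\tau\rangle$ of finite index. Since $A$ has finitely many orbits on the $\Gamma$-conjugacy class of $x$, there are finitely many double cosets $AgB$, say $k$. Equivalently, $B$ has $k$ orbits on $\Omega=A\backslash\Gamma$. The group $D$ acts simply transitively on $\Omega$ from the right.

For $m\ge1$, the group $C_D(\tau^m)$ permutes the finitely many $\langle\tau^m\rangle$-orbits in $\Omega$. At least one of them is infinite. Its stabilizer in $C_D(\tau^m)$ acts on it freely by translations. Being periodic, this stabilizer is trivial. So $C_D(\tau^m)$ is finite. The subgroup $E=\bigcup_{m\ge1} C_D(\tau^m)$ is then locally finite, and hence finite by (a).

Choose $d_0,\dots,d_k\in D$ with $d_i^{-1}d_j\notin E$ for $i\ne j$. For every $\omega\in\Omega$, two of the points $\omega d_i$ lie in the same $B$-orbit. Hence there are $d\in D\setminus E$ and a $B$-orbit $O$ such that $\{\omega\in O:\omega d\in O\}$ is infinite.

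Let $Ag$ be a point of this set, and replace $B$ and $d$ by $gBg^{-1}$ and $gdg^{-1}$. Now $d\in AB$, and $bd\in AB$ for infinitely many $b\in B$. Write $d=ab_0$ with $a\in A$ and $b_0\in B$. Then
$$J=\{b\in B:ba\in AB\}$$
is infinite. Like $d$, the element $a$ commutes with no nontrivial element of $B$.

Use the notation $u^v=v^{-1}uv$ and $[u,v]=u^{-1}u^v$. The elements $z_b=[a^{-1},b]$, for $b\in J$, are distinct and lie in $D$. Itô's calculation [It] shows that they commute, as follows. For $b,c\in J$ we can write $b^a=a_2b_2$ and $(a^{-1})^{c^{-1}}=b_3a_3$, with $a_i\in A$ and $b_i\in B$. Then
$$z_b^{\,ac^{-1}}=[a^{-1},b_2]^{c^{-1}}=[a_3,b_2]=[a_3,b]^a=z_b^{\,c^{-1}a}.$$
So $z_b$ commutes with $ac^{-1}a^{-1}c=z_c$. We have found an infinite abelian subgroup of $D$, contrary to (a). ∎

## 5. Connected groups: proof of Theorem 5

Suppose that $G$ is connected and that some group $A$ of automorphisms is Sub-expansive. We apply (E1) to characteristic subquotients.

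*$G$ is compact.* The quotient $L$ of $G$ by its largest compact normal subgroup is a Lie group with no nontrivial compact normal subgroup. Suppose $L\ne1$. If the radical of $L$ is nontrivial, the last nontrivial term of the closed derived series of the radical is a characteristic subgroup $Q\cong\mathbb R^m$. Otherwise $Q=L/Z(L)$ is a noncompact adjoint semisimple group.

Let $\mathcal N$ be the Lie algebra of $Q$ in the first case, and its set of ad-nilpotent elements in the second. This is a nonzero closed set, invariant under scalars and under automorphisms. The map $\exp|_{\mathcal N}$ is injective and proper. In the second case this is because $\operatorname{ad}X$ is a fixed polynomial in $\operatorname{Ad}(\exp X)$ for $X\in\mathcal N$.

Given a pair $(K,W)$ in $Q$, the set $\mathcal N\cap\exp^{-1}K$ is compact. So for small $\varepsilon>0$ and every nonzero $X\in\mathcal N$, the distinct closed subgroups
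$$\exp(\mathbb ZX)\quad\text{and}\quad\exp(\mathbb Z(1+\varepsilon)X)$$
are $(K,W)$-close. Automorphisms permute these pairs of subgroups, which contradicts Sub-expansivity.

*$G$ is abelian.* The group $G/Z(G)$ is a product of centre-free compact connected simple Lie groups [HM, Theorem 9.24]. If it is nontrivial, the factors isomorphic to a given one form a characteristic subgroup $S^I$. Automorphisms of $S^I$ permute the factors and act on them by isometries of the Killing metric.

Let $C$ be a maximal torus of $S$, and let $s\notin N_S(C)$ be within $\varepsilon$ of $1$. Every element of either $C^I$ or $(sCs^{-1})^I$ is within $2\varepsilon$, in all coordinates, of an element of the other group. This remains true after applying any automorphism. For small $\varepsilon$ this again contradicts Sub-expansivity.

So $M=\widehat G$ is discrete and torsion-free. By (E5) and (E2), for each prime $p$ we have $p^mM=p^{m+1}M$ for some $m$. Hence $M=pM$, and $M$ is a $\mathbb Q$-vector space.

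Conversely, the automorphism group of a $\mathbb Q$-vector space is transitive on nonzero vectors, and so is Sub-expansive. Now apply (E5). ∎

## 6. Necessity in Theorem 1

We use the following facts about an automorphism $\alpha$ of a totally disconnected locally compact group.

**(F1)** The subgroup $\operatorname{lev}(\alpha)$ of elements with relatively compact $\langle\alpha\rangle$-orbit is closed [Wi, Proposition 3]. The group
$$\operatorname{nub}(\alpha)=\overline{\operatorname{con}(\alpha)}\cap\overline{\operatorname{con}(\alpha^{-1})}$$
is compact, and its intersection with $\operatorname{con}(\alpha)$ is dense in it. If it is trivial, then $\operatorname{con}(\alpha^{\pm1})$ are closed, and there are arbitrarily small compact open subgroups $U$ with
$$U=(U\cap\operatorname{con}(\alpha^{-1}))\,U_0\,(U\cap\operatorname{con}(\alpha)),\qquad U_0=\bigcap_{m\in\mathbb Z}\alpha^mU.$$
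See [BW, 3.16, 3.27, 3.30–3.32].

**(F2)** Suppose $P=\operatorname{con}(\alpha)$ is closed. Then $\alpha^m\to1$ uniformly on compact subsets of $P$. The group $P$ is the direct product of a torsion group and finitely many unipotent $p$-adic algebraic groups $P_p$, for distinct primes $p$. These factors are closed and topologically characteristic. If the torsion factor is nontrivial, it contains a restricted product $F^{(-\mathbb N)}\times F^{\mathbb N_0}$, with $F\ne1$ finite, on which $\alpha$ acts as the shift. See [GW, Theorems A, B and 3.3] and [Wa, 2.1 and 3.5].

From now on, $A$ is finitely generated, abelian and Sub-expansive on $G$.

### Step 1. $G$ is totally disconnected, and its compact invariant subgroups are finite

By Theorem 5, the identity component is dual to a $\mathbb Q$-vector space. By (E5) and Proposition 4.1 this space is periodic, so it is zero.

Let $Q$ be a compact invariant subgroup. By (E2), it has a finite subnormal series of closed invariant subgroups whose factors have no proper nontrivial closed normal invariant subgroup. Each factor is a characteristically simple profinite group, so it has the form $F^I$ with $F$ finite and simple [RZ, §8.2]. We show that $I$ is finite.

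If $F$ is abelian, the dual of $F^I$ is finite by (E5), Proposition 4.1 and Theorem 2(a).

If $F$ is nonabelian, let $\bar A$ be the image of $A$ in $\operatorname{Aut}(F^I)$. It permutes the simple factors transitively. Since $\bar A$ is abelian, an element fixing one factor pointwise is trivial. So the stabilizer of a factor is finite, and a finite-index subgroup $\mathbb Z^r\le\bar A$ acts freely on $I$, with $k<\infty$ orbits. The fixed group of $m\mathbb Z^r$ is invariant and has order $|F|^{km^r}$. By (E2) we must have $r=0$, so $I$ is finite.

### Step 2. Contraction groups

*For each $\alpha\in A$, the group $P=\operatorname{con}(\alpha)$ is closed and is a finite product of invariant copies of $\mathbb Q_p$ for distinct primes.*

The group $\operatorname{nub}(\alpha)$ is compact and invariant, so it is finite. A finite invariant group meets $\operatorname{con}(\alpha)$ trivially. By (F1), the nub is trivial and $P$ is closed.

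Suppose the torsion factor of $P$ is nontrivial. Take a separating pair $(K,W)$ for $P$, with $W$ a subgroup. Choose $m\ge1$ such that $\alpha^jK\subseteq W$ for all $j\ge m$, and define
$$\sigma(g)=g\cdot\alpha^mg\qquad(g\in P).$$
This map commutes with $A$. If $g\in K$, then $\alpha^mg\in W$. If $k=\sigma(g)\in K$, then
$$\alpha^{jm}g=\alpha^{jm}k\cdot(\alpha^{(j+1)m}g)^{-1}.$$
Since $\alpha^{jm}g\in W$ for large $j$, downward induction again gives $\alpha^mg\in W$. So (E4) applies to $\sigma$.

Let $h\ne1$ be supported in one coordinate of the restricted product in (F2). Then $\sigma\langle h\rangle=\langle h\cdot\alpha^mh\rangle$ is a finite subgroup different from $\langle h\rangle$. This contradicts (E4), so the torsion factor is trivial.

By Lemma 2.1, the abelianization of each nontrivial $P_p$ is one-dimensional. A nilpotent Lie algebra with one-dimensional abelianization is itself one-dimensional. Hence $P_p\cong\mathbb Q_p$. Note that $A$ acts on this factor by scalars.

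### Step 3. Some $T\in A$ has $\operatorname{lev}(T)$ discrete

By (E2), we can choose $T\in A$ with $\operatorname{con}(T)$ maximal. Let $M=\operatorname{lev}(T)$, a closed invariant subgroup.

Suppose some $\beta\in A$ has a nontrivial contraction group in $M$. By Step 2 applied to $M$, it contracts a closed invariant subgroup $R\cong\mathbb Q_p$ of $M$. The automorphism $T$ acts on $R$ by a $p$-adic unit. For large $m$, the automorphism $T^m\beta$ contracts both $R$ and $\operatorname{con}(T)$. This contradicts maximality.

By (F1), each $\beta\in A$ therefore preserves arbitrarily small compact open subgroups of $M$. Let $\beta_1,\dots,\beta_d$ generate $A$. Choose compact open subgroups $U_1\supseteq\dots\supseteq U_d$ of $M$ with $\beta_iU_i=U_i$. Then $\beta_1^{m_1}\cdots\beta_d^{m_d}U_d\subseteq U_1$ for all integers $m_i$. So the compact invariant group $\bigcap_{\alpha\in A}\alpha U_1$ is open in $M$. It is finite by Step 1, so $M$ is discrete.

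### Step 4. $G$ has an open abelian subgroup

Put $P=\operatorname{con}(T)$ and $N=\operatorname{con}(T^{-1})$. Let $R_1,\dots,R_n$, with $R_i\cong\mathbb Q_{p_i}$, be the factors of $P$ and of $N$ taken together. By (F1) and Step 3, there are arbitrarily small compact open subgroups
$$U=(U\cap N)(U\cap P).$$
Both factors are procyclic, by Step 2.

A finite product of two cyclic subgroups is supersoluble [Hu]. So every chief factor of a finite continuous quotient of $U$ has order $p_i$ for some $i$. Since $U$ is topologically two-generated, there are finitely many continuous homomorphisms from $U$ to the groups $\mathbb F_{p_i}^\times$. The intersection of their kernels is open. It centralizes all these chief factors, so it is pronilpotent.

Choosing $U$ smaller, we may therefore assume that $U$ is the direct product of its Sylow subgroups $U_p$. Each $U_p$ is the product of the $p$-parts of $U\cap N$ and $U\cap P$. If one of these is trivial, $U_p$ is abelian.

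Otherwise $U_p$ is a product of two copies of $\mathbb Z_p$. It is then $p$-adic analytic [DDMS, 3.17 and 8.34], of dimension at most two. The map $T$ restricts to an isomorphism between open subgroups of $U_p$. Its differential has eigenvectors $X,Y$, tangent to the two factors, with eigenvalues satisfying $|\lambda|_p<1<|\mu|_p$. It multiplies $[X,Y]$ by $\lambda\mu$, which is neither $\lambda$ nor $\mu$. Thus $[X,Y]=0$, and $U_p$ has an open abelian subgroup.

Choosing $U$ smaller again, we may assume that it is abelian. Since $P\cap N\subseteq\operatorname{nub}(T)=1$, the group $U$ is the direct product of the torsion-free groups $U\cap R_i$. In particular:
$$\text{if }u\in U\text{ has a positive power in }R_i,\text{ then }u\in R_i.\tag{1}$$

### Step 5. The $R_i$ generate an open normal abelian subgroup

Let $G_1$ be the subgroup of elements with open centralizer. It is normal and invariant, and it contains $U$. Hence it is open and contains every $R_i$. We show that each $R=R_i\cong\mathbb Q_p$ is central in $G_1$.

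Let $(K,W)$ be a separating pair for $G_1$. Cover $K$ by finitely many open sets $c\,C_U(c)$ with $c\in G_1$. For $k\in c\,C_U(c)$, we have $k^m\in U$ if and only if $c^m\in U$. Hence there is $e\ge1$ such that:
$$\text{if }k\in K\text{ has a positive power in }U,\text{ then }k^e\in U.\tag{2}$$

Let $g\in G_1$, and let $H\cong\mathbb Z_p$ be any compact open subgroup of $gRg^{-1}\le G_1$. By (E3) applied to $H^p<H$, there are a topological generator $h$ of $H$ and $\alpha\in A$ with $\alpha h\in K$.

Since $g$ centralizes an open subgroup of $R$, the elements $h^{p^m}$ eventually lie in $R$ and tend to $1$. So $\alpha h$ has a positive power in $U\cap R$. By (2) and (1), we get $(\alpha h)^e\in R$. Hence $h^e\in R$, and so $H^e\subseteq R$.

The number $e$ does not depend on $H$. The group $gRg^{-1}$ is divisible and is the union of the subgroups $H$. Therefore $gRg^{-1}\subseteq R$. Conjugation by $g$ is thus a continuous endomorphism of $\mathbb Q_p$ that fixes an open subgroup pointwise. It is the identity.

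So $V=R_1\cdots R_n$ is an open central subgroup of $G_1$. The product map $\prod_iR_i\to V$ is a topological isomorphism: it is one on the open subgroup $\prod_i(U\cap R_i)$, and every nontrivial element has a nontrivial power in that subgroup.

By Proposition 4.1, the group $G_1/V$ has finite exponent. So $V$ is the largest divisible subgroup of $G_1$, and is normal in $G$. The primes $p_i$ are distinct by Lemma 2.1. In particular, each $R_i$ is normal in $G$. Proposition 4.1 applied to $D=G/V$ now gives condition (2) of Theorem 1.

### Step 6. $V$ is central in $G$

Suppose that $G$ does not centralize $R=R_i\cong\mathbb Q_p$. Factoring out the other $R_j$, we may assume $V=R$. Let $(K,W)$ be a separating pair.

Since $D$ is periodic, there are a prime $q$ and $g\in G$ such that $gR$ is a $q$-element of $D$ and $g$ acts on $R$ by a root of unity $\zeta$ of order $q$. Let $h\in gR$. Then $h^q=g^q$, because $1+\zeta+\dots+\zeta^{q-1}=0$. Also $\langle h\rangle\cap R=1$, because $h$ centralizes no nontrivial element of $R$. So the groups $\langle h\rangle$, for $h\in gR$, are distinct cyclic $q$-groups of one order $m$. They share the maximal subgroup $\langle g^q\rangle$.

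Let $B$ be the stabilizer of the coset $gR$ in $A$. It acts on $gR\cong\mathbb Q_p$ by commuting affine maps. These are either all translations or have a common fixed point. In both cases there are affine maps $\sigma_j\ne\mathrm{id}$ of $gR$ that commute with $B$ and tend to the identity.

Choose $h_j\in gR$ with $h_j'=\sigma_jh_j\ne h_j$. Choose $\alpha_j\in A$ such that $\alpha_j\langle h_j\rangle$ and $\alpha_j\langle h'_j\rangle$ are not $(K,W)$-close. Then $K$ contains a generator of one of these two groups. So $\alpha_jh_j$ or $\alpha_jh_j'$ lies in the compact set
$$K'=\{k^r:k\in K,\ 1\le r\le m\}.$$
Thus the cosets $\alpha_j(gR)$ take finitely many values. Passing to a subsequence, we can write $\alpha_j=\alpha\beta_j$ with $\alpha$ fixed and $\beta_j\in B$.

One of the points $\beta_jh_j$ and $\beta_jh_j'=\sigma_j(\beta_jh_j)$ lies in $\alpha^{-1}K'$. Since $\sigma_j^{\pm1}\to\mathrm{id}$ uniformly on compact sets, both points converge to the same limit along a further subsequence. Hence so do $\alpha_jh_j$ and $\alpha_jh'_j$. The cyclic groups of order $m$ that these generate are then eventually $(K,W)$-close, a contradiction.

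### Step 7. Condition (3)

Since $V$ is central and uniquely divisible, each $d\in D$ has a unique lift $s(d)\in G$ of finite order. It has the same order as $d$, and
$$s(d^j)=s(d)^j,\qquad s(\alpha d)=\alpha s(d).$$

Fix $R=R_i\cong\mathbb Q_p$ and a separating pair $(K,W)$ for $G$. One of $T^{\pm1}$ contracts $R$, so condition (3) holds for the identity. Suppose it fails for a $p$-element $d\ne1$. Then the stabilizer $B$ of $d$ acts on $R$ by $p$-adic units.

For a nontrivial $v\in R$, put
$$L=\overline{\langle v^p,s(d)^p\rangle},\qquad H=L\langle s(d)\rangle,\qquad H'=L\langle v\,s(d)\rangle.$$
We have $H\ne H'$, since $v\notin H$. Every element of $H\cup H'$ outside $L$ projects to a generator of $\langle d\rangle$. So $\alpha H$ and $\alpha H'$ are $(K,W)$-close unless $\alpha$ sends such a generator into the finite image of $K$ in $D$.

The exceptional $\alpha$ lie in finitely many cosets of $B$, and these cosets do not depend on $v$. For $v$ small enough, every exceptional $\alpha$ maps $\langle v\rangle$ into $W$. Since $H\langle v\rangle=H'\langle v\rangle$, the groups $\alpha H$ and $\alpha H'$ are then $(K,W)$-close for these $\alpha$ too. This contradiction completes the proof of necessity. ∎

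## 7. Sufficiency in Theorem 1, and Corollary 3

Assume the conditions of Theorem 1, and define $s:D\to G$ as in Step 7. Let $V_q$ be the factor $\mathbb Q_q$ of $V$ if there is one, and the trivial group otherwise. Put $U=\prod_i\mathbb Z_{p_i}\le V$.

Every $g\in G$ has the form $v\,s(d)$. The group $\overline{\langle g\rangle}$ is procyclic and contains the primary components $g_q=v_q\,s(d_q)$. Finitely many of these are nontrivial, and their product is $g$. So a closed subgroup $H$ is determined by the sets
$$H[q,d]=\{v\in V_q:v\,s(d)\in H\},$$
where $q$ is a prime and $d$ is a $q$-element of $D$. Taking $q$-components also shows the following, for $w\in V_q$ and any compact open subgroup $U'\le V$:
$$H\text{ meets }w\,s(d)U'\iff H[q,d]\text{ meets }w\,(U'\cap V_q).\tag{3}$$

We construct a finite family $\mathcal C$ of cosets of $U$ such that $H$ is determined by which of the sets $\alpha C$ it meets, for $\alpha\in A$ and $C\in\mathcal C$. Then $(\bigcup\mathcal C,U)$ is a separating pair. By equivariance, it suffices to recover $H[q,f]$ for $f$ in a finite set of orbit representatives of the primary elements.

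If $V_q$ is trivial, put $s(f)U$ in $\mathcal C$. By (3), this recovers $H[q,f]$.

Now let $V_p=\mathbb Q_p$, written additively. Let $p^a$ be the largest order of a $p$-element of $D$. For each representative $p$-element $f$, choose $\beta_f\in A$ that fixes $f$ and contracts $\mathbb Q_p$. After taking powers, we may assume that $\beta_f\mathbb Z_p=p^b\mathbb Z_p$ with the same $b\ge1$ for all $f$.

Put in $\mathcal C$ the finitely many cosets $w\,s(f)U$ with $w\in p^{-a-b}\mathbb Z_p$. Applying powers of $\beta_f$ and using (3), we recover the sets
$$\bigl(H[p,f]\cap p^{j-a-b}\mathbb Z_p\bigr)+p^j\mathbb Z_p\qquad(j\in b\mathbb Z).\tag{4}$$

For $m\in\mathbb Z$, let $j(m)$ be the multiple of $b$ with $m<j(m)\le m+b$. The closed subgroup $L=H[p,1]$ contains $p^m$ if and only if it meets $p^m+p^{j(m)}\mathbb Z_p$. So the sets (4) determine $L$.

For general $f$, the set $H[p,f]$ is either empty or a coset $v+L$ with $p^av\in L$. There are two cases.

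- If $L$ is $0$ or $\mathbb Q_p$, then $H[p,f]$ is empty or equal to $L$. The set (4) with $j=0$ decides which.
- If $L=p^m\mathbb Z_p$, then $H[p,f]$ lies in $p^{m-a}\mathbb Z_p$ and is a union of cosets of $p^{j(m)}\mathbb Z_p$. So it equals the set (4) with $j=j(m)$.

Thus $H$ is determined, and Theorem 1 is proved. ∎

**Proof of Corollary 3.** Let $G$ be locally graded and let $A$ be Sub-expansive. We first check that $D=G/V$ is locally graded.

Suppose that $Q\le D$ is nontrivial, finitely generated, and has no proper subgroup of finite index. Then $Q$ is perfect. Let $\widetilde Q$ be its preimage in $G$. Lift a finite generating set of $Q$ into $[\widetilde Q,\widetilde Q]$, and let $H$ be the group generated by the lifts. Since $\widetilde Q=HV$ with $V$ central, we have $[H,H]=[\widetilde Q,\widetilde Q]\supseteq H$. So $H$ is perfect. The central subgroup $H\cap V$ maps onto every finite quotient of $H$, so every such quotient is abelian and hence trivial. This contradicts the assumption on $G$.

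By Theorem 2(b), $D$ is finite. Since $V$ is uniquely divisible, $H^2(D,V)=0$, and so $G\cong D\times V$.

Conversely, suppose $G=F\times V$ has the stated form. Then $V$ is characteristic, and condition (2) of Theorem 1 is automatic. Every automorphism has a positive power that acts trivially on $G/V$. So condition (3) says precisely that each $\mathbb Q_{p_i}$ is contracted by some element of $A$. ∎
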